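\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{Thm}{Theorem}
\newtheorem{Lm}{Lemma}
\newtheorem{Def}{Definition}

\begin{document}

\begin{center}
\large{\bf A SHORT PROOF OF THE MOMENT CLASSIFICATION\\ OF CATALYTIC
BRANCHING PROCESSES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip1cm

\begin{abstract}
In a catalytic branching process, particles move along an irreducible
Markov chain and reproduce at $N$ distinguished sites. Bulinskaya
showed that the Perron root of an $N\times N$ matrix governs the
large-time behavior of all factorial moments of the local and total
particle numbers, and she found the limit constants. We give a short
proof of her theorem, with the same hypotheses and the same
constants. The Laplace transform of the mean local number is a
geometric series of matrices. It supplies a rescaling that turns
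these means into transition probabilities, so they converge, and the
limit can be read off the transform. All other moments follow by
counting branchings. Neither Bellman-Harris processes nor
multidimensional renewal theorems are needed. We also supply a
non-degeneracy condition missing from the original positivity
criterion in the subcritical case.

\vskip0,5cm {\it Keywords and phrases}: catalytic branching process,
factorial moments, Perron root, hitting times under taboo,
$h$-transform.

\vskip0,5cm 2010 {\it AMS classification}: 60J80, 60J27.
\end{abstract}

\section{Introduction}

Let $\eta$ be an irreducible continuous-time Markov chain on a finite
or countable set $S$, with conservative generator $Q=(q(x,y))$ and
$-\infty<q(x,x)<0$. Fix a set of catalysts
$W=\{w_1,\ldots,w_N\}\subset S$. To each $w_k$ attach numbers
$\beta_k>0$ and $\alpha_k\in[0,1)$, and a random variable
$\xi_k\in\{0,1,\ldots\}$ with generating function $f_k$ and finite
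mean $f_k'(1)$. The \emph{catalytic branching process} (CBP) starts
from one particle at a point $x\in S$. Off $W$ a particle follows
$\eta$. At $w_k$ it waits for an exponential time of rate $\beta_k$.
Then, with probability $\alpha_k$, it is replaced by $\xi_k$ new
particles at $w_k$; otherwise it jumps as $\eta$ would jump from
$w_k$. Particles evolve independently and are lost only through
branching. (Should $\eta$ explode, the exploded particle stays
outside $S$ forever and still counts in the total population.)

Write $\mu(t;y)$ for the number of particles at $y$ at time $t$, and
$\mu(t)$ for the total number. With $X^{[n]}:=X(X-1)\cdots(X-n+1)$,
the objects of study are
$$m_n(t;x,y):={\sf E}_x\,\mu(t;y)^{[n]},\qquad
M_n(t;x):={\sf E}_x\,\mu(t)^{[n]}.$$

For one catalyst on ${\bf Z}^d$ the moments were analyzed in
\cite{ABY_98} and \cite{AB_00}. One catalyst and an arbitrary chain
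were treated in \cite{DR_13} by spines and renewal theory. Several
catalysts on ${\bf Z}^d$ are handled in \cite{KY_19} by spectral
methods, for a symmetric walk in the supercritical regime. The
general results of \cite{GHK_22} and \cite{DH_25} assume a spectral
asymptotic expansion of the mean semigroup, uniform in space, which is
not among the hypotheses here.

The theorem for an arbitrary chain and any finite $W$ is due to
E.Vl.~Bulinskaya (\cite{B_15}, Theorem~1). Her proof embeds CBP in two
Bellman-Harris processes with up to $N(N+1)+1$ types. It uses the
multivariate Fa\`a di Bruno formula, the multidimensional renewal
theorems of \cite{Crump_70} and \cite{Mode_68}, and four lemmas
comparing Perron roots and determinants of matrices of different
sizes. Points outside $W$ are reached in a second pass, by adding them
to the set of catalysts.

Our aim is to prove that theorem without these constructions. The
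main point is to separate the existence of
$\lim e^{-\nu t}m_1(t;x,y)$, where $\nu$ is the growth rate, from its
evaluation. Existence is a property of Markov chains and needs no
information on the value. The value then comes from an Abelian
argument. Both steps rest on one formula for the Laplace transform of
$m_1$, valid for all $x,y\in S$, and they cover the three regimes at
once. From outside we use only the Perron-Frobenius theorem and the
convergence theorem for aperiodic chains in discrete time.

The individual ingredients are known, and our contribution is the way
they are combined. The matrix $D(\lambda)$ and all limit constants
are those of \cite{B_15}. Counting generations on the catalysts goes
back at least to \cite{CH_14}. Turning a non-negative semigroup into a
Markov one by a subinvariant function is the method of Kingman
\cite{Kingman_63} and Vere-Jones \cite{VJ_67}, and the passage from
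discrete skeletons to continuous time is classical (\cite{Chung_67},
Part~II, Sec.~10). Versions of the identities (\ref{M1}) and
(\ref{un}) below, and of the induction based on them, appear in
\cite{AB_00}, \cite{DR_13}, \cite{KY_19} and \cite{GHK_22}. We derive
these identities by a direct count.

Section~\ref{s:AMC} deals with the mean local numbers.
Section~\ref{s:MA} states and proves the theorem.
Section~\ref{s:App} looks at two special cases.

\section{Auxiliary Markov chain}\label{s:AMC}

Here are the two textbook facts we need.

{\bf (PF)} The Perron root $\rho(A)$ of an irreducible non-negative
matrix $A$ is positive, and is continuous and non-decreasing in the
entries. If $\rho(A)\leq1$, all cofactors of $I-A$ are positive, and
$\det(I-A)\geq0$ with equality exactly when $\rho(A)=1$
(\cite{Gantmacher}, Ch.~13, Sec.~2 and~3).

{\bf (MC)} If $P$ is a substochastic matrix on a countable set and
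$P(y,y)>0$, then $P^l(x,y)$ converges as $l\to\infty$ for every $x$
(\cite{Chung_67}, Part~I, Sec.~6, after adding an absorbing state).

We follow the notation of \cite{B_15}. Start $\eta$ at $x$, and let
$y\notin H\subset S$. Let ${_H\overline F_{x,y}}(t)$ be the
probability that the chain hits $y$ within time $t$ of its first jump,
with no visit to $H$ between that jump and the hit. Define
${_HF_{x,y}}(t)$ in the same way, but with time counted from $0$. An
asterisk denotes the Laplace-Stieltjes transform, including any atom
at $0$. Put $W_j:=W\setminus\{w_j\}$ and
$G_j^\ast(\lambda):=\beta_j/(\lambda+\beta_j)$. For $\lambda\geq0$ let
$D(\lambda)$ be the $N\times N$ matrix with entries
\begin{equation}\label{D}
d_{i,j}(\lambda):=G_i^\ast(\lambda)\left(\delta_{i,j}\,\alpha_if_i'(1)
+(1-\alpha_i)\,{_{W_j}\overline F^\ast_{w_i,w_j}}(\lambda)\right),
\end{equation}
and let $D:=D(0)$. Cutting a path of $\eta$ at its visits to $W$ shows
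that $D(\lambda)$ is irreducible.

\begin{Def}[\cite{B_15}]
The supercritical, critical and subcritical regimes of CBP are the
cases $\rho(D)>1$, $\rho(D)=1$ and $\rho(D)<1$.
\end{Def}

For $\lambda'>\lambda$ we have $D(\lambda')\leq
D(\lambda)\max_i\frac{\lambda+\beta_i}{\lambda'+\beta_i}$ entrywise.
Hence $\rho(D(\lambda))$ decreases strictly and continuously to $0$.
In the supercritical regime let $\nu>0$ be the root of
$\rho(D(\nu))=1$. \emph{In the other two regimes put $\nu:=0$.} In all
regimes $\rho(D(\lambda))<1$ for $\lambda>\nu$.

Let $\Delta(\lambda):=\det(I-D(\lambda))$, and let
$\Delta_{i,j}(\lambda)$ be the $(i,j)$ cofactor of $I-D(\lambda)$
(equal to $1$ if $N=1$). By (PF), $\Delta_{i,j}(\lambda)>0$ for
$\lambda\geq\nu$. Differentiating the determinant gives
$$\Delta'(\lambda)=\sum_{i,j}\Delta_{i,j}(\lambda)\,
\bigl(-d_{i,j}'(\lambda)\bigr),\qquad\lambda>0.$$
Each $d_{i,j}$ is the transform of a finite measure on $(0,\infty)$,
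and these measures are not all zero. By monotone convergence and the
mean value theorem, the right derivative $\Delta'(\nu)$ therefore
exists in $(0,\infty]$. It is finite if $\nu>0$. If $\nu=0$, it is
finite exactly when these measures have finite first moments, that is,
when
\begin{equation}\label{mean}
\int_0^\infty t\,d\,{_{W_j}\overline F_{w_i,w_j}}(t)<\infty
\quad\mbox{for all }i,j.
\end{equation}
We use the convention $1/\infty=0$.

Two more vectors describe the entrance to $W$ and the exit from it.
For $x,y\notin W$ put
$$\varphi_i(\lambda;x):={_{W_i}F^\ast_{x,w_i}}(\lambda),\qquad
\psi_j(\lambda;y):=\frac{(1-\alpha_j)\,G_j^\ast(\lambda)\,
{_W\overline F^\ast_{w_j,y}}(\lambda)}
{(\lambda-q(y,y))\,(1-{_WF^\ast_{y,y}}(\lambda))}.$$
On $W$ put $\varphi_i(\lambda;w_k):=\delta_{i,k}$ and
$\psi_j(\lambda;w_k):=\delta_{j,k}/(\lambda+\beta_k)$. Irreducibility
of $\eta$ gives ${_WF^\ast_{y,y}}(0)<1$, and shows that neither of the
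vectors $\varphi$, $\psi$ is ever zero. Consequently
\begin{equation}\label{GammaK}
\Gamma_j(\lambda;x):=\sum_{i}\varphi_i(\lambda;x)\Delta_{j,i}(\lambda),
\qquad
K(\lambda;x,y):=\sum_{j}\Gamma_j(\lambda;x)\psi_j(\lambda;y)
\end{equation}
are finite, continuous and strictly positive for $\lambda\geq\nu$. We
shall often use the special case
\begin{equation}\label{Kw}
\beta_kK(\lambda;x,w_k)=\Gamma_k(\lambda;x)\,G_k^\ast(\lambda).
\end{equation}

\begin{Lm}\label{L:transform}
If $\lambda\geq0$ and $\rho(D(\lambda))<1$, then for all $x,y\in S$
\begin{equation}\label{R}
R(\lambda;x,y):=\int_0^\infty e^{-\lambda t}m_1(t;x,y)\,dt
=U(\lambda;x,y)+\frac{K(\lambda;x,y)}{\Delta(\lambda)}.
\end{equation}
Here $U\geq0$ is bounded in $\lambda$, and $U=0$ if $y\in W$.
\end{Lm}

{\sc Proof.} The integral is the mean total time that particles spend
at $y$, discounted at rate $\lambda$. Let $U(\lambda;x,y)$ be the part
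accumulated by the initial particle before it is first in $W$. This
part vanishes if $y\in W$. If $y\notin W$, summing over successive
returns to $y$ gives
$$U(\lambda;y,y)=\bigl[(\lambda-q(y,y))
(1-{_WF^\ast_{y,y}}(\lambda))\bigr]^{-1},$$
and $U(\lambda;x,y)\leq U(0;y,y)<\infty$.

Call a \emph{sojourn} the exponential waiting period of a particle
that has just arrived, or been born, at a catalyst. If a sojourn ends
in a branching, its successors are the sojourns of the offspring.
Otherwise its successor is the next sojourn of the same particle, if
there is one. Give the weight $e^{-\lambda s}$ to a sojourn that begins
at time $s$. The first sojourn contributes the mean weight
$\varphi_i(\lambda;x)$ at $w_i$. By (\ref{D}), a sojourn of weight $1$
at $w_i$ has successors at $w_j$ of mean total weight
$d_{i,j}(\lambda)$. Summing over generations, the mean total weight of
all sojourns at $w_j$ is
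$$\sum_{i}\varphi_i(\lambda;x)\sum_{l\geq0}
\bigl(D(\lambda)^l\bigr)_{i,j}
=\frac{\Gamma_j(\lambda;x)}{\Delta(\lambda)},$$
by Cramer's rule for $(I-D(\lambda))^{-1}$.

Finally, take a sojourn of weight $1$ at $w_j$, together with the
excursion off $W$ that may follow it. The mean discounted time it
spends at $y$ is $\delta_{j,k}/(\lambda+\beta_k)$ if $y=w_k$, and
$(1-\alpha_j)G_j^\ast(\lambda)\,
{_W\overline F^\ast_{w_j,y}}(\lambda)\,U(\lambda;y,y)$ if $y\notin W$.
In both cases this is $\psi_j(\lambda;y)$. Summing over $j$ gives
(\ref{R}). $\square$

\begin{Lm}\label{L:limit}
For all $x,y\in S$,
$$\lim_{t\to\infty}e^{-\nu t}m_1(t;x,y)=
\begin{cases}K(\nu;x,y)/\Delta'(\nu)&\mbox{if }\rho(D)\geq1,\\
0&\mbox{if }\rho(D)<1.\end{cases}$$
\end{Lm}

{\sc Proof.} The branching property gives
\begin{equation}\label{CK}
m_1(\tau+t;x,y)=\sum_{z\in S}m_1(\tau;x,z)\,m_1(t;z,y).
\end{equation}
Hence, for $\tau>0$ and $\lambda>\nu$,
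$$\sum_ze^{-\lambda\tau}m_1(\tau;x,z)R(\lambda;z,w_1)
=\int_\tau^\infty e^{-\lambda t}m_1(t;x,w_1)\,dt
\leq R(\lambda;x,w_1).$$
Multiply by $\Delta(\lambda)>0$ and let $\lambda\downarrow\nu$. By
(\ref{R}) and Fatou's lemma, the positive finite function
$v(x):=K(\nu;x,w_1)$ satisfies
$\sum_ze^{-\nu\tau}m_1(\tau;x,z)v(z)\leq v(x)$. Thus
$$P(x,z):=e^{-\nu\tau}m_1(\tau;x,z)\,v(z)/v(x)$$
is a substochastic matrix. It defines our auxiliary chain, and its
diagonal is positive because a particle may stay put.

Fix $x,y$ and write $\pi(t):=e^{-\nu t}m_1(t;x,y)$. By (\ref{CK}),
$\pi(l\tau)=P^l(x,y)\,v(x)/v(y)$. So by (MC), $\pi(l\tau)$ has a finite
limit $L_\tau$ as $l\to\infty$. Let $c$ be $\nu$ plus the rate of the
waiting time at $y$. Counting only particles that wait at $y$
throughout $[t,t+s]$ gives $\pi(t+s)\geq e^{-cs}\pi(t)$. Therefore
$$e^{-c\tau}L_\tau\leq\liminf_{t\to\infty}\pi(t)
\leq\limsup_{t\to\infty}\pi(t)\leq e^{c\tau}L_\tau .$$
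Since $\tau>0$ is arbitrary, $\pi(t)$ has a finite limit.

This limit equals the Abel limit, which by (\ref{R}) is
$$\lim_{\lambda\downarrow\nu}(\lambda-\nu)R(\lambda;x,y)
=K(\nu;x,y)\lim_{\lambda\downarrow\nu}
\frac{\lambda-\nu}{\Delta(\lambda)}.$$
It remains to note that $\Delta(\nu)=0$ if $\rho(D)\geq1$, and
$\Delta(\nu)>0$ if $\rho(D)<1$. $\square$

\section{Moment analysis of CBP}\label{s:MA}

We first define the limit constants. Put
\begin{equation}\label{V}
V(\lambda;x):=\sum_j\Gamma_j(\lambda;x)\,G_j^\ast(\lambda)\,
\alpha_j(f_j'(1)-1).
\end{equation}
In the supercritical, critical and subcritical regimes, respectively,
let
$$a_1(x,y):=\frac{K(\nu;x,y)}{\Delta'(\nu)},\qquad
A_1(x):=\frac{V(\nu;x)}{\nu\Delta'(\nu)};$$
$$b_1(x,y):=\frac{K(0;x,y)}{\Delta'(0)},\qquad
B_1(x):=\frac{V(0;x)}{\Delta'(0)};\qquad\quad
C_1(x):=1+\frac{V(0;x)}{\Delta(0)}.$$
For $n\geq2$ introduce the polynomials
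$$h_{n,k}(z_1,\ldots,z_{n-1}):=\alpha_k\sum_{r=2}^n
\frac{f_k^{(r)}(1)}{r!}
\sum_{\substack{i_1,\ldots,i_r>0,\\ i_1+\ldots+i_r=n}}
\frac{n!}{i_1!\cdots i_r!}\,z_{i_1}\cdots z_{i_r}.$$
Each of the sequences $z_n=a_n(\cdot,y)$, $z_n=A_n$ and $z_n=C_n$ (the
last with $\nu=0$) is continued by
\begin{equation}\label{rec1}
z_n(x)=\sum_k\frac{\Gamma_k(n\nu;x)\,G_k^\ast(n\nu)}{\Delta(n\nu)}\,
h_{n,k}\bigl(z_1(w_k),\ldots,z_{n-1}(w_k)\bigr).
\end{equation}
The sequences $z_n=b_n(\cdot,y)$, with $\gamma=1$, and $z_n=B_n$, with
$\gamma=2$, are continued by
\begin{equation}\label{rec2}
z_n(x)=\sum_k\frac{\Gamma_k(0;x)\,\alpha_kf_k''(1)}
{2(\gamma n-1)\,\Delta'(0)}
\sum_{r=1}^{n-1}\binom nr z_r(w_k)\,z_{n-r}(w_k).
\end{equation}

These are the constants of \cite{B_15}, Section~4. For $x=w_i$ the
formulae agree term by term, because
$\Gamma_j(\lambda;w_i)=\Delta_{j,i}(\lambda)$. For $x\notin W$, by
(\ref{GammaK}), each constant of order $n$ is the sum of its values at
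the points $w_i$ with weights $\varphi_i(n\nu;x)$, where $C_1-1$ is to
be taken in place of $C_1$. This is how they are defined there.

\begin{Thm}\label{T:main}
Let $n\in{\bf N}$ and ${\sf E}\xi_k^n<\infty$ for $k=1,\ldots,N$. Then,
for all $x,y\in S$, the moments $m_n(t;x,y)$ and $M_n(t;x)$ are locally
bounded in $t\geq0$ and behave as follows when $t\to\infty$.
\begin{enumerate}
\item If $\rho(D)>1$, then $\nu>0$ and
$$e^{-n\nu t}m_n(t;x,y)\to a_n(x,y)>0,\qquad
e^{-n\nu t}M_n(t;x)\to A_n(x)>0.$$
\item If $\rho(D)=1$, then
$$t^{1-n}m_n(t;x,y)\to b_n(x,y),\qquad t^{1-2n}M_n(t;x)\to B_n(x).$$
The function $b_n$ is everywhere positive if $(\ref{mean})$ holds and,
when $\eta$ is recurrent and $n\geq2$, also
$\sum_k\alpha_k|f_k(s)-s|>0$ for some $s\in[0,1)$. Otherwise
$b_n\equiv0$. The function $B_n$ is everywhere positive if
$(\ref{mean})$ holds and $\eta$ is transient. Otherwise $B_n\equiv0$.
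\item If $\rho(D)<1$, then
$$m_n(t;x,y)\to0,\qquad M_n(t;x)\to C_n(x).$$
The function $C_n$ is everywhere positive if $\eta$ is transient and,
when $n\geq2$, also $\sum_k\alpha_kf_k''(1)>0$. Otherwise
$C_n\equiv0$.
\end{enumerate}
\end{Thm}

This is Theorem~1 of \cite{B_15} with one correction: the condition
$\sum_k\alpha_kf_k''(1)>0$ in item~3 is not stated there. It cannot be
dropped, since if it fails there is never more than one particle and
$M_n\equiv0$ for $n\geq2$ (see Example~1).

{\sc Proof.} Step~1 expresses every moment through $m_1$. Steps~2
to~4 find the limits, and Step~5 decides when they are positive.
Throughout, $u_n(t;x)$ stands for either $m_n(t;x,y)$, with $y$ fixed,
or $M_n(t;x)$.

{\bf Step 1.} Attach to each branching at $w_k$ a variable $Y\geq0$
determined by the time $s$ of the branching, the number of offspring
and the evolution of their families. Let $\overline Y(s)$ be its mean
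given $s$. Then
\begin{equation}\label{count}
{\sf E}_x\sum_{\text{branchings at }w_k}Y
=\alpha_k\beta_k\int_0^\infty m_1(s;x,w_k)\,\overline Y(s)\,ds.
\end{equation}
Indeed, a sojourn at $w_k$ begun at time $s_0$ contributes on average
$\alpha_k\beta_k\int_{s_0}^\infty
e^{-\beta_k(s-s_0)}\,\overline Y(s)\,ds$. The exponential factor is
the probability that this sojourn is in progress at time $s$, and the
number of sojourns at $w_k$ in progress at time $s$ is $\mu(s;w_k)$.
Summing over sojourns gives (\ref{count}).

By Lemma~\ref{L:transform}, $m_1(\cdot;x,w_k)$ is locally integrable.
Taking $Y={\bf 1}\{s\leq t\}$ and $Y=\xi_k{\bf 1}\{s\leq t\}$, we see
that the numbers of branchings and of births up to time $t$ have
finite means. The population $\mu(t)$ is one plus the number of births
minus the number of branchings. Hence
\begin{equation}\label{M1}
M_1(t;x)=1+\sum_k\alpha_k\beta_k(f_k'(1)-1)\int_0^tm_1(s;x,w_k)\,ds.
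\end{equation}
In particular, $M_1$ and $m_1\leq M_1$ are locally bounded.

For $n\geq2$, $u_n(t;x)$ is the mean number of ordered $n$-tuples of
distinct particles counted at time $t$. The ancestral lines of such a
tuple first separate at exactly one branching. Let $Y$ be the number
of tuples that first separate at a given branching at $w_k$, occurring
at time $s\leq t$. If its $\xi_k$ offspring have $X_1,\ldots,X_{\xi_k}$
descendants counted at time $t$, then
$$Y=\sum_{r=2}^n\ \sum_{1\leq j_1<\ldots<j_r\leq\xi_k}\
\sum_{\substack{i_1,\ldots,i_r>0,\\ i_1+\ldots+i_r=n}}
\frac{n!}{i_1!\cdots i_r!}\,X_{j_1}^{[i_1]}\cdots X_{j_r}^{[i_r]}.$$
The families are independent, ${\sf E}X_j^{[i]}=u_i(t-s;w_k)$, and
${\sf E}\binom{\xi_k}r=f_k^{(r)}(1)/r!$. So (\ref{count}) yields
\begin{equation}\label{un}
u_n(t;x)=\sum_k\int_0^t\beta_k\,m_1(s;x,w_k)\,H_{n,k}(t-s)\,ds,
\end{equation}
where $H_{n,k}(t):=h_{n,k}\bigl(u_1(t;w_k),\ldots,u_{n-1}(t;w_k)\bigr)$.
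All terms are non-negative, so this derivation does not presuppose that
$u_n$ is finite. Local boundedness of $u_n$ now follows by induction.

{\bf Step 2.} Let $n=1$. The assertions on $m_1$ are
Lemma~\ref{L:limit}. Together with (\ref{Kw}), that lemma shows that
for $\rho(D)\geq1$
\begin{equation}\label{mw}
e^{-\nu s}\beta_k\,m_1(s;x,w_k)\to
\Gamma_k(\nu;x)\,G_k^\ast(\nu)/\Delta'(\nu),\qquad s\to\infty.
\end{equation}
Inserting this in (\ref{M1}) gives $e^{-\nu t}M_1(t;x)\to A_1(x)$ if
$\nu>0$, and $t^{-1}M_1(t;x)\to B_1(x)$ if $\rho(D)=1$. If $\rho(D)<1$,
the integral in (\ref{M1}) tends to $R(0;x,w_k)$. Then
$M_1(t;x)\to C_1(x)$ by (\ref{R}) and (\ref{Kw}).

{\bf Step 3.} Let $\rho(D)\neq1$ and $n\geq2$. Assume inductively that
$e^{-r\nu t}u_r(t;x)\to z_r(x)$ for all $r<n$ and $x\in S$. The indices
in each monomial of $h_{n,k}$ add up to $n$. Hence
$e^{-n\nu t}H_{n,k}(t)$ is bounded and tends to
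$h_{n,k}(z_1(w_k),\ldots,z_{n-1}(w_k))$. In both regimes
$\rho(D(n\nu))<1$, so (\ref{R}) and (\ref{Kw}) give
$$\int_0^\infty e^{-n\nu s}\beta_k\,m_1(s;x,w_k)\,ds
=\frac{\Gamma_k(n\nu;x)\,G_k^\ast(n\nu)}{\Delta(n\nu)}<\infty.$$
Multiply (\ref{un}) by $e^{-n\nu t}=e^{-n\nu s}e^{-n\nu(t-s)}$. By
dominated convergence, $e^{-n\nu t}u_n(t;x)$ tends to the right-hand
side of (\ref{rec1}). For the subcritical local moments $z_1\equiv0$,
and so $z_n\equiv0$. This proves the limits in items~1 and~3.

{\bf Step 4.} Let $\rho(D)=1$ and $n\geq2$. Take $\gamma=1$ for the
local moments and $\gamma=2$ for the total ones. Assume inductively
that $t^{1-\gamma r}u_r(t;x)\to z_r(x)$ for all $r<n$ and $x\in S$. A
monomial of $H_{n,k}(t)$ with $r$ factors is $O(t^{\gamma n-r})$, so
only those with two factors matter:
$$t^{2-\gamma n}H_{n,k}(t)\to J_k:=\frac{\alpha_kf_k''(1)}2
\sum_{r=1}^{n-1}\binom nr z_r(w_k)\,z_{n-r}(w_k).$$
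The substitution $t-s=\theta t$ turns (\ref{un}) into
$$t^{1-\gamma n}u_n(t;x)=\sum_k\int_0^1
\beta_k\,m_1\bigl((1-\theta)t;x,w_k\bigr)\;
t^{2-\gamma n}H_{n,k}(\theta t)\,d\theta.$$
The integrand is bounded uniformly in $t\geq1$, because
$m_1(\cdot;x,w_k)$ is bounded, $H_{n,k}(s)\leq{\rm
const}\cdot(1+s)^{\gamma n-2}$ and $\gamma n\geq2$. For $0<\theta<1$ it
tends, by (\ref{mw}), to $\Gamma_k(0;x)J_k\theta^{\gamma
n-2}/\Delta'(0)$. Integrating in $\theta$ gives (\ref{rec2}), which
proves the limits in item~2.

{\bf Step 5.} We turn to positivity, starting with $n=1$. Since $K>0$,
we have $a_1>0$. Likewise $b_1>0$ if (\ref{mean}) holds, and
$b_1\equiv0$ if it does not. For the total numbers put
$$\varepsilon_j(\lambda):=1-G_j^\ast(\lambda)\Bigl(\alpha_j+(1-\alpha_j)
\sum_k{_{W_k}\overline F^\ast_{w_j,w_k}}(\lambda)\Bigr).$$
This is positive for $\lambda>0$. The number
$\varepsilon_j(0)/(1-\alpha_j)$ is the probability that $\eta$ never
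returns to $W$ after leaving $w_j$. As $W$ is finite, all
$\varepsilon_j(0)$ vanish exactly when $\eta$ is recurrent. By
(\ref{D}),
$$G_j^\ast(\lambda)\,\alpha_j(f_j'(1)-1)=\varepsilon_j(\lambda)
-\sum_k\bigl(\delta_{j,k}-d_{j,k}(\lambda)\bigr).$$
Insert this in (\ref{V}) and use the cofactor expansion
$\sum_j\Delta_{j,i}(\delta_{j,k}-d_{j,k})=\delta_{i,k}\Delta$. We get
\begin{equation}\label{Veps}
V(\lambda;x)=\sum_j\Gamma_j(\lambda;x)\,\varepsilon_j(\lambda)
-\Delta(\lambda)\sum_i\varphi_i(\lambda;x).
\end{equation}
If $\rho(D)\geq1$, the last term vanishes at $\lambda=\nu$. Hence
$A_1>0$. Also $B_1>0$ if $\eta$ is transient and (\ref{mean}) holds, and
$B_1\equiv0$ otherwise. If $\rho(D)<1$, then
$$C_1(x)=\Bigl(1-\sum_i\varphi_i(0;x)\Bigr)
+\frac1{\Delta(0)}\sum_j\Gamma_j(0;x)\,\varepsilon_j(0).$$
The bracket is the probability that $\eta$, started at $x$, is never in
$W$. So $C_1>0$ for transient $\eta$ and $C_1\equiv0$ for recurrent
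$\eta$.

Now let $n\geq2$ and $\sigma:=\sum_k\alpha_kf_k''(1)$. If $\sigma=0$,
then $\xi_k\leq1$ a.s.\ whenever $\alpha_k>0$, so all $h_{n,k}$ vanish.
Induction in (\ref{rec1}) and (\ref{rec2}) shows that $z_n>0$
everywhere if $z_1>0$ and $\sigma>0$, and that $z_n\equiv0$ if
$z_1\equiv0$ or $\sigma=0$. (In the critical regime $z_1>0$ entails
$\Delta'(0)<\infty$.) This settles item~3.

For items~1 and~2 it remains to see when $\sigma=0$ is compatible with
$\rho(D)\geq1$. In that case, at $\lambda=\nu$, every term of (\ref{V})
is non-positive and every term of (\ref{Veps}) is non-negative. So all
of these terms vanish. Thus $\varepsilon_j(\nu)=0$ for all $j$, which
forces $\nu=0$ and $\eta$ recurrent. Also $\alpha_j(f_j'(1)-1)=0$ for
all $j$, so $f_j(s)\equiv s$ whenever $\alpha_j>0$. Conversely, the last
property implies $\sigma=0$. Hence $\sigma>0$ in the supercritical
regime and in the critical transient one. In the critical recurrent
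regime, $\sigma>0$ is equivalent to $\sum_k\alpha_k|f_k(s)-s|>0$ for
some $s\in[0,1)$. These are the conditions stated in the theorem.
$\square$

\section{Applications}\label{s:App}

\emph{Example 1.} Take $N=1$, $w_1=w$, $\alpha_1=0$ and
$\beta_1=-q(w,w)$. There is a single particle, which follows $\eta$, so
$m_1(t;x,y)$ is the transition probability $p(t;x,y)$ of $\eta$. Here
$D(\lambda)=F^\ast_{w,w}(\lambda)$, the transform of the return time to
$w$. For recurrent $\eta$, item~2 gives the ergodic theorem
$$p(t;w,w)\to\Bigl(-q(w,w)\int_0^\infty s\,dF_{w,w}(s)\Bigr)^{-1}.$$
Thus the continuous-time form of (MC), the only limit theorem we have
quoted, is itself the branching-free case of Theorem~\ref{T:main}. For
transient $\eta$ the process is subcritical and $\mu(t)\equiv1$. Then
$C_1\equiv1$ but $C_n\equiv0$ for $n\geq2$, which shows that item~3
needs the added condition.

\emph{Example 2.} The model of \cite{DR_13} corresponds to $N=1$,
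$w_1=w$, $\beta_1=1-q(w,w)$ and $\alpha_1=1/\beta_1$. Write
$m=f_1'(1)$, and let
$$\widehat p(\lambda):=\int_0^\infty e^{-\lambda t}p(t;w,w)\,dt
=\bigl[(\lambda-q(w,w))(1-F^\ast_{w,w}(\lambda))\bigr]^{-1}.$$
Then (\ref{D}) gives $(\lambda+\beta_1)\Delta(\lambda)=
1/\widehat p(\lambda)-(m-1)$. The process is therefore supercritical
exactly when $m-1>1/\widehat p(0)$. In that case
$(m-1)\,\widehat p(\nu)=1$ and
$$a_1(w,w)=\Bigl((m-1)^2\int_0^\infty te^{-\nu t}p(t;w,w)\,dt\Bigr)^{-1},$$
in agreement with the renewal computation in \cite{DR_13}.

\end{document}
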